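\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\tom}{\emptyset}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\con}{{}^\frown}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\title[A Classification of Baire Orders]{A Classification of Baire Orders via Well-Founded Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Baire order of a Banach space is the number of times that weak$^*$ sequential limits must be taken in the bidual before the process stops. Argyros, Godefroy and Rosenthal asked which ordinals occur, and the orders up to $\om$ were recently realised by Pelczar-Barwacz, Silber and Wawrzycki.

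We prove that every countable ordinal is the Baire order of a separable Banach space. In our examples, the whole sequential closure is norm separable and consists of functions of the second Baire class on the dual ball. We also show that every element of the $\alpha$th intrinsic Baire class of any Banach space factors through a separable space of order at most $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the transfinite process that generates the weak$^*$ sequential closure of a Banach space in its bidual. We determine its possible lengths and show that the length is not controlled by the topological complexity of the functionals produced.

Let $X$ be a real Banach space, viewed as a subspace of $X^{**}$. Following \cite{AGR}, the {\em intrinsic Baire classes} of $X$ are defined by $X^{**}_0=X$ and, for $1\leqslant\alpha\leqslant\om_1$,
$$
X^{**}_\alpha=\Big\{w\in X^{**}\;\Big|\; w \text{ is the weak$^*$ limit of a sequence in }\bigcup_{\beta<\alpha}X^{**}_\beta\Big\}.
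$$
These form an increasing chain of linear subspaces, and $X^{**}_{\om_1}$ is the smallest weak$^*$ sequentially closed set containing $X$. The {\em Baire order} of $X$ is the least $\alpha$ for which $X^{**}_\alpha=X^{**}_{\om_1}$. The study of these iterated closures goes back at least to McWilliams \cite{McW}. The familiar spaces lie at the two ends of the scale.
\begin{itemize}
\item The spaces of order $0$ are the weakly sequentially complete ones.
\item A separable space not containing $\ell_1$ satisfies $X^{**}_1=X^{**}$, by the theorem of Odell and Rosenthal \cite{OR}, and so has order at most $1$.
\item The intrinsic classes of $C(2^\N)$ are the classes of bounded Baire functions on $2^\N$, so its order is $\om_1$.
\end{itemize}
Argyros, Godefroy and Rosenthal \cite{AGR} raised the problem of what lies in between.
\begin{quote}
Is every countable ordinal the Baire order of a separable Banach space?
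\end{quote}
The closest earlier work is that of Pelczar-Barwacz, Silber and Wawrzycki \cite{PSW}. To each space $Z$ with a basis they associate a separable space $Y$ with $Y^{**}_{1+\beta}\cong Y\oplus Z^{**}_\beta$, and from this they obtain every order $\alpha\leqslant\om$. Since $1+\beta=\beta$ for infinite $\beta$, that operation does not raise infinite orders. To our knowledge, the problem has remained open for $\om<\alpha<\om_1$.

An element $w\in X^{**}$ can also be measured by its {\em Baire class}, by which we mean the Baire class of its restriction to $(B_{X^*},\text{weak}^*)$. Elements of $X^{**}_\alpha$ have Baire class at most $\alpha$. The converse holds for $\alpha\leqslant1$ \cite{OR,AGR}, whereas Talagrand \cite{Tal} found an element of Baire class $2$ that lies in no intrinsic class. Our first main result solves the problem above, and does so without leaving the second Baire class.

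\begin{thm}\label{thm:order}
For every ordinal $1\leqslant\alpha<\om_1$, there is a separable Banach space $X$ such that
\begin{enumerate}
\item $X$ has Baire order exactly $\alpha$,
\item $X^{**}_{\om_1}$ is norm closed and has a boundedly complete basis,
\item every element of $X^{**}_{\om_1}$ has Baire class at most $2$.
\end{enumerate}
\end{thm}

Conversely, if $X^{**}_{\om_1}$ is norm separable, then some $X^{**}_\beta$ with $\beta<\om_1$ is dense in it, and the order is at most $\beta+1$. The orders of spaces with separable sequential closure are therefore precisely the countable ordinals.

Our second main result says that such spaces account for all elements of all intrinsic classes. It may be compared with the factorisation of weakly compact operators through reflexive spaces \cite{DFJP}.

\begin{thm}\label{thm:factor}
Let $Z$ be a Banach space, $1\leqslant\alpha<\om_1$ and $z\in Z^{**}_\alpha$. Then there are a separable Banach space $X$, an operator $S\colon X\to Z$ of norm at most $1$ and $w\in X^{**}_\alpha$ such that $S^{**}w=z$. Moreover, $X$ has Baire order at most $\alpha$, and $X^{**}_{\om_1}$ is norm closed and has a boundedly complete basis.
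\end{thm}

Together, the two theorems show that, above the first class, the two ways of measuring an element are subject to no constraint except the obvious inequality.

\begin{cor}\label{cor:pairs}
Let $2\leqslant\beta\leqslant\alpha<\om_1$. There are a separable Banach space $X$ of Baire order $\alpha$ and an element of $X^{**}_\alpha\setminus\bigcup_{\gamma<\alpha}X^{**}_\gamma$ whose Baire class is exactly $\beta$.
\end{cor}

The proof has a parallel in the work of Avil\'es, Rosendal, Taylor and Tradacete \cite{ARTT} on the transfinite Fatou hierarchy of Banach lattices. They read off the level of a limiting process from the rank of a well-founded tree of approximations. They then build a space around a tree of prescribed rank, carrying distinguished functionals through a transfinite induction, so that the rank grows while the process stays definably simple. We take up the same aim for weak$^*$ limits.

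The additional difficulty here is that the exact level is required. A tree of iterated limits contains many diagonal sequences, and each of them might converge to an unwanted element of higher class. Our norm forces them to diverge. It combines square sums in the manner of James \cite{James} with $\ell_1$-sums along sparse families of intervals, a device related to the spaces of Azimi and Hagler \cite{AH}.


\section{An ordinal index}
We write $\N=\{1,2,\ldots\}$. A {\em full tree} is a set $T\subseteq\N^{<\N}$ that contains $\tom$, is closed under initial segments, has no infinite branch, and in which every node $t$ either is a {\em leaf}, with no proper extension in $T$, or is {\em inner}, meaning that $t\con n\in T$ for all $n$. The nodes $t\con n$ are the {\em children} of $t$, and $L$ denotes the set of leaves. The rank function of $T$ is given by $\rho(t)=0$ for $t\in L$ and
$$
\rho(t)=\sup_n\big(\rho(t\con n)+1\big)
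$$
for inner $t$.

\begin{defi}
A {\em limit system} for a Banach space $Z$ over a full tree $T$ is a family $(z_t)_{t\in T}$ in $Z^{**}$ such that $z_t\in Z$ for every leaf $t$, and $z_{t\con n}\to z_t$ weak$^*$ for every inner node $t$.
\end{defi}

\begin{lemma}\label{lem:index}
Let $\alpha<\om_1$. Then $z\in Z^{**}_\alpha$ if and only if $z=z_\tom$ for some limit system over a full tree with $\rho(\tom)\leqslant\alpha$. If $\alpha\geqslant1$, the node $\tom$ may be taken to be inner.
\end{lemma}

\begin{proof}
In any limit system, $z_t\in Z^{**}_{\rho(t)}$, by induction on $\rho(t)$. For the converse, we use induction on $\alpha$, the case $\alpha=0$ being trivial. If $\alpha\geqslant1$, write $z$ as the weak$^*$ limit of elements $z^n\in Z^{**}_{\beta_n}$ with $\beta_n<\alpha$, and attach a limit system for $z^n$ at the $n$th child of a new root.
\end{proof}

From now on, $T$ is a full tree whose root is inner. We fix an enumeration $T=\{t_1,t_2,\ldots\}$ in which every node comes after its proper initial segments, and we identify an interval $I\subseteq\N$ with $\{t_p\mid p\in I\}$. The notation $I<J$ means that $\max I<\min J$.

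The {\em increments} of a function $f\in\R^T$ are
$$
\Delta f(\tom)=f(\tom),\qquad \Delta f(t\con n)=f(t\con n)-f(t),
$$
so that $f(t)=\sum_{s\subseteq t}\Delta f(s)$. For an interval $I$, let $If$ be the function whose increments agree with those of $f$ on $I$ and vanish off $I$. For inner $t$, put
$$
o_t(f)=\sup_n|\Delta f(t\con n)|.
$$
We call $f$ {\em convergent} if $f(t\con n)\to f(t)$ for every inner $t$, and {\em simple} if it has only finitely many non-zero increments. Simple functions are convergent. By induction on the rank, a convergent function is determined by its values on $L$.

Finally, let $[t]$ be the set of nodes of $T$ that extend $t$, including $t$ itself, and let $\chi_t$ be its indicator function. The only non-zero increment of $\chi_t$ is $\Delta\chi_t(t)=1$.


\section{Spaces with a prescribed sequential closure}\label{sec:machine}
We now build a space whose sequential closure is the closed linear span of a single limit system over $T$. The construction depends on the following parameter.

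\begin{defi}
A {\em seed} is a set $D\subseteq\R^T$ such that
\begin{enumerate}
\item[(D1)] $D$ is compact in the product topology, is closed under multiplication by scalars in $[-1,1]$, and contains every $\chi_t$,
\item[(D2)] $\kappa_t=\sup_{f\in D}o_t(f)$ is finite for every inner $t$,
\item[(D3)] every $f\in D$ agrees on $L$ with some convergent function $f^\circ\in D$.
\end{enumerate}
\end{defi}

Fix a seed $D$ and note that $\kappa_t\geqslant1$. An {\em admissible sum} is a finite or infinite sum $\sum_kI_kf_k$, where $I_1<I_2<\ldots$ are finite intervals, $f_k\in D$ and
\begin{equation}\label{eq:adm}
\sum_k o_t(I_kf_k)^2\leqslant\kappa_t^2\qquad\text{for every inner }t.
\end{equation}
Only finitely many terms are non-zero at any given node. Every admissible sum is a convergent function, because its terms are simple and $o_t(I_kf_k)\to0$ for each $t$.

Let $K$ be the set of functions given by finite admissible sums. For $M\in\N$, let $K_M\subseteq K$ consist of those given by a finite admissible sum for which, in addition,
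$$
\sum_k o_t(I_kf_k)^2\leqslant2^{-M}\qquad\text{for all inner }t\in\{t_1,\ldots,t_M\}.
$$
The sets $K$ and $K_M$ are symmetric and are preserved by $g\mapsto Ig$ for every interval $I$. Also, $If\in K$ whenever $f\in D$ and $I$ is finite. In particular, $\chi_t\in K$.

For finitely supported $w\in\R^T$, set
$$
\pair wf=\sum_tw(t)\Delta f(t),\qquad \norm w=\sup_{g\in K}|\pair wg|.
$$
The supremum is finite by (D1), and it defines a norm since $\pair w{\chi_t}=w(t)$. Let $W$ be the completion and let $(d_t)_{t\in T}$ be the unit vectors. For a vector $w$, we write $Iw$ for its restriction to $I$, so that $\pair{Iw}f=\pair w{If}$.

\begin{lemma}\label{lem:basis}
The sequence $(d_{t_p})_p$ is a boundedly complete basis of $W$, and $\norm{Iw}\leqslant\norm w$ for all intervals $I$.
\end{lemma}

\begin{proof}
The inequality holds because $K$ is preserved by $g\mapsto Ig$, and it shows that we have a basis. Suppose that $J_1<\ldots<J_m$ are intervals, $g_j\in K$ and $\sum_ja_j^2\leqslant1$. Then $\sum_ja_jJ_jg_j\in K$, by (D1) and \eqref{eq:adm}. It follows that
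$$
\sum_j\norm{J_jw}^2\leqslant\norm w^2,
$$
and hence that the basis is boundedly complete.
\end{proof}

We put
$$
e_t=\sum_{s\subseteq t}d_s,\qquad X=\overline{\rm span}\,\{e_t\mid t\in L\}\subseteq W.
$$
Then $\pair{e_t}f=f(t)$, the vectors $e_t$ span a dense subspace of $W$, and
\begin{equation}\label{eq:bound}
\norm{e_{t\con n}}\leqslant\norm{e_t}+\kappa_t .
\end{equation}
We identify each element of $W^*$ with the function on $T$ given by its values at the $e_t$. Bounded sequences in $W^*$ thus converge weak$^*$ exactly when they converge pointwise on $T$. The elements of $D$ and the admissible sums have norm at most $1$ in $W^*$, since all their restrictions to finite intervals lie in $K$.

\begin{lemma}\label{lem:compact}
Every sequence in $K$ has a subsequence that either
\begin{enumerate}
\item[(a)] converges pointwise on $T$ to an admissible sum, or
\item[(b)] converges pointwise on $L$ to a function $h-h'+f$, where $h,h'\in K$ and $f\in D$ is convergent.
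\end{enumerate}
\end{lemma}

\begin{proof}
By inserting zero terms, write the given sequence as $g^\nu=\sum_{k=1}^\infty I^\nu_kf^\nu_k$, where the sums are admissible and the intervals $I^\nu_1<I^\nu_2<\ldots$ partition $\N$. After passing to a subsequence, we may assume, for every $k$, that $f^\nu_k\to f_k\in D$ pointwise on $T$ and that $\max I^\nu_k$ is either eventually constant or tends to infinity.

Suppose first that each $I^\nu_k$ is eventually equal to an interval $I_k$. Then $g^\nu\to\sum_kI_kf_k$ pointwise on $T$. As the $I_k$ are finite, $o_t(I_kf^\nu_k)\to o_t(I_kf_k)$. So \eqref{eq:adm} passes to the limit and (a) holds.

Otherwise, let $m$ be least such that $\max I^\nu_m\to\infty$. For $k<m$, let $I_k$ be the eventual value of $I^\nu_k$, and put $J=I_1\cup\ldots\cup I_{m-1}$. For any fixed $t$ and all large $\nu$, the initial segments of $t$ lie in $J\cup I^\nu_m$, and so
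$$
g^\nu(t)=\sum_{k<m}(I_kf^\nu_k)(t)-(Jf^\nu_m)(t)+f^\nu_m(t).
$$
Hence (b) holds with $h=\sum_{k<m}I_kf_k$, $h'=Jf_m$ and $f=f_m^\circ$.
\end{proof}

Let $\Omega$ be the set of convergent functions that are limits, pointwise on $L$, of sequences from $K$. We give it the topology of pointwise convergence on $L$. By Lemma \ref{lem:compact}, restriction to $L$ identifies $\Omega$ with the closure of $K|_L$ in $\R^L$, so $\Omega$ is compact and metrisable, with $K$ as a dense subset. Every element of $\Omega$ has one of the two forms in Lemma \ref{lem:compact}. In particular, it belongs to $W^*$ and has norm at most $3$.

\begin{lemma}\label{lem:tails}
For all $f\in\Omega$ and $M\in\N$, there is an $N$ such that $If\in K_M$ for every finite interval $I\subseteq(N,\infty)$.
\end{lemma}

\begin{proof}
If $f$ is an admissible sum, this holds because the series \eqref{eq:adm} converge for the finitely many inner nodes among $t_1,\ldots,t_M$. Otherwise, $f$ differs by a simple function from a convergent $f'\in D$. Then $If=If'$ once $\min I$ is large, and $o_t(If')\to0$ as $\min I\to\infty$ for each inner $t$.
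\end{proof}

We can now compute the dual of $X$. Let $V\subseteq W^*$ be the subspace of convergent functions.

\begin{lemma}\label{lem:dual}
The map $x\mapsto\pair x\cdot$ embeds $X$ isometrically into $C(\Omega)$. Every $x^*\in X^*$ has a unique extension $f\in V$, and $\norm f\leqslant3\norm{x^*}$. If $\mu$ is any signed measure on $\Omega$ that represents $x^*$, then
\begin{equation}\label{eq:bary}
\pair wf=\int_\Omega\pair wg\,d\mu(g)\qquad\text{for all }w\in W.
\end{equation}
\end{lemma}

\begin{proof}
If $x$ is a linear combination of the $e_t$ with $t\in L$, then $\pair x\cdot$ is continuous on $\Omega$. Its supremum norm is $\norm x$, since $K$ is dense in $\Omega$. As $\Omega$ is bounded in $W^*$, the first statement follows.

By induction on $\rho(t)$, the function $\pair{e_t}\cdot$ is Borel on $\Omega$. Hence, for every $w\in W$, the function $\pair w\cdot$ is Borel and bounded by $3\norm w$. So, if $\mu$ represents $x^*$, formula \eqref{eq:bary} defines an extension $f\in W^*$ of $x^*$ with $\norm f\leqslant3\norm\mu$. It is convergent by \eqref{eq:bound} and the dominated convergence theorem. It is unique because convergent functions are determined by their values on $L$. Finally, the Hahn--Banach and Riesz theorems provide a representing measure with $\norm\mu=\norm{x^*}$.
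\end{proof}

By Lemma \ref{lem:dual}, we may regard $W$ as a subspace of $X^{**}$, in a way that extends the canonical embedding of $X$. Since $K\subseteq V$, we have
$$
\norm w\leqslant\norm w_{X^{**}}\leqslant3\norm w,
$$
so $W$ is norm closed in $X^{**}$. From now on, weak$^*$ convergence of vectors in $W$ refers to $X^{**}$, that is, to convergence against every $f\in V$. It implies coordinatewise convergence, because $\chi_t\in V$. Note that $(e_t)_{t\in T}$ is a limit system for $X$.

The next lemma is the one that makes diagonal sequences diverge. It will give both the upper and the lower bound on the order.

\begin{lemma}\label{lem:hump}
Let $(v_i)$ be a sequence in $W$ that converges weak$^*$ in $X^{**}$ and tends to $0$ coordinatewise. If $g_i\in K_{M_i}$ and $M_i\to\infty$, then $\pair{v_i}{g_i}\to0$.
\end{lemma}

\begin{proof}
Suppose not. After passing to a subsequence, we have $|\pair{v_i}{g_i}|\geqslant\delta>0$ for all $i$, and there are non-empty finite intervals $J_1<J_2<\ldots$ such that
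$$
\norm{v_i-J_iv_i}\to0\qquad\text{and}\qquad M_{i+1}\geqslant\max J_i\geqslant i.
$$
Choose signs $\eps_i$ with $\eps_i\pair{v_i}{g_i}=(-1)^i|\pair{v_i}{g_i}|$ and put $g=\sum_i\eps_iJ_ig_i$.

We claim that $g/2$ is an admissible sum. Write each $J_ig_i$ as a sum that witnesses its membership in $K_{M_i}$, with all intervals contained in $J_i$. Fix an inner node $t=t_p$ and let $i_0$ be least such that $\max J_{i_0}>p$. The children of $t$ come after $t$ in the enumeration, so the indices $i<i_0$ contribute nothing to the left-hand side of \eqref{eq:adm}. The index $i_0$ contributes at most $\kappa_t^2$. For $i>i_0$, we have $M_i>p$, so the contribution is at most $2^{-M_i}\leqslant2^{-(i-1)}$. The total is at most $\kappa_t^2+1\leqslant4\kappa_t^2$, which proves the claim.

It follows that $g\in V$, and so $\pair{v_i}g$ converges. On the other hand,
$$
\pair{v_i}g=\pair{J_iv_i}g+o(1)=\eps_i\pair{J_iv_i}{g_i}+o(1)=(-1)^i|\pair{v_i}{g_i}|+o(1),
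$$
which is a contradiction.
\end{proof}

\begin{prop}\label{prop:closure}
If $\rho(\tom)\leqslant\alpha$, then $X^{**}_\alpha=X^{**}_{\om_1}=W$.
\end{prop}

\begin{proof}
We first show that $W$ is weak$^*$ sequentially closed in $X^{**}$. Let $(w_i)$ be a sequence in $W$ that converges weak$^*$ in $X^{**}$. It is bounded and converges coordinatewise. By Lemma \ref{lem:basis}, the coordinatewise limit is a vector $w\in W$. Put $v_i=w_i-w$.

Fix $f\in\Omega$ and, for each $M$, let $N_M$ be given by Lemma \ref{lem:tails}. As $(v_i)$ tends to $0$ coordinatewise, we may choose $M_i\to\infty$ so slowly that $\norm{[1,N_{M_i}]v_i}\to0$. Then choose finite intervals $I_i\subseteq(N_{M_i},\infty)$ with $\norm{v_i-I_iv_i}\to0$. Since $I_if\in K_{M_i}$, Lemma \ref{lem:hump} gives
$$
\pair{v_i}f=\pair{v_i}{I_if}+o(1)\to0.
$$
Thus $(v_i)$ is bounded and tends to $0$ pointwise on $\Omega$. By \eqref{eq:bary} and dominated convergence, it is weak$^*$ null. So the weak$^*$ limit of $(w_i)$ is $w\in W$, and we conclude that $X^{**}_{\om_1}\subseteq W$.

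It remains to see that $W\subseteq X^{**}_\alpha$. Let $Y$ be the linear span of the $e_t$ with $t\neq\tom$. These nodes have rank less than $\alpha$, so $Y\subseteq\bigcup_{\beta<\alpha}X^{**}_\beta$ by Lemma \ref{lem:index}. The subspace $\R e_\tom+\overline Y$ is closed and dense in $W$, and hence equals $W$. Thus any $w\in W$ can be written as $ae_\tom+\lim_ny_n$, where $y_n\in Y$ converges in norm. Then $w$ is the weak$^*$ limit of the vectors $ae_{(n)}+y_n\in Y$, where $(n)$ is the $n$th child of the root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
By Lemma \ref{lem:index}, there is a limit system $(z_t)_{t\in T}$ for $Z$ with $z_\tom=z$ and $1\leqslant\rho(\tom)\leqslant\alpha$. For $z^*\in B_{Z^*}$, the function $f_{z^*}(t)=z_t(z^*)$ is convergent. Let $D_0$ be the set of these functions and put
$$
D=\overline{D_0}\cup\big\{a\chi_t\;\big|\; t\in T,\ |a|\leqslant1\big\},
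$$
the closure being taken in $\R^T$. Condition (D1) holds because $|f(t)|\leqslant\norm{z_t}$ on $D_0$ and $\chi_{t_p}\to0$ pointwise. Condition (D2) holds because weak$^*$ convergent sequences are bounded. For (D3), note that $z_t\in Z$ when $t\in L$. So $D_0|_L$ is a continuous image of the weak$^*$ compact ball $B_{Z^*}$, and therefore contains $\overline{D_0}|_L$.

Let $X\subseteq W$ be the spaces associated with this seed. The formula
$$
(\tilde Sw)(z^*)=\pair w{f_{z^*}}
$$
defines an operator $\tilde S\colon W\to Z^{**}$ of norm at most $1$ with $\tilde Se_t=z_t$. Hence $\tilde S$ restricts to an operator $S\colon X\to Z$. The extension of $S^*z^*$ to an element of $V$ is $f_{z^*}$, and so $S^{**}e_\tom=z$. The remaining statements follow from Proposition \ref{prop:closure} and Lemma \ref{lem:basis}.
\end{proof}


\section{Examples of spaces with higher Baire order}
We now choose a seed for which the intrinsic class of every $e_t$ is exactly the rank of $t$.

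Fix $1\leqslant\alpha<\om_1$. By transfinite induction, there is a full tree $T$ with $\rho(\tom)=\alpha$ such that
\begin{enumerate}
\item[(T1)] for every inner $t$, the sequence $\rho(t\con n)$ is non-decreasing,
\item[(T2)] if $\rho(t)\geqslant2$, then all children of $t$ are inner.
\end{enumerate}
Indeed, for $\alpha=1$ we attach leaves to the root. For $\alpha=\beta+1\geqslant2$ we attach copies of the tree of rank $\beta$. For limit $\alpha$ we attach trees of ranks $1\leqslant\alpha_1<\alpha_2<\ldots$ with supremum $\alpha$.

We use three families of indicator functions, where $m\geqslant0$:
\begin{align*}
\phi_t&=\mathbf 1_{\{t\}} &&\text{for all }t\in T,\\
a_{t,m}&=\phi_t+\sum_{n>m}\chi_{t\con n}&&\text{for inner }t,\\
b_{t,m}&=\sum_{n>m}\big(\chi_{t\con n}-\phi_{t\con n}\big)&&\text{for }\rho(t)\geqslant2.
\end{align*}
Let $D$ consist of their multiples by scalars in $[-1,1]$.

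\begin{lemma}\label{lem:seed}
The set $D$ is a seed, and all of its convergent elements are simple.
\end{lemma}

\begin{proof}
The functions indexed by $t$ vanish outside $[t]$, and each node has only finitely many initial segments. So any sequence of them indexed by distinct nodes tends pointwise to $0$. For fixed $t$, we have $a_{t,m}\to\phi_t$ and $b_{t,m}\to0$ pointwise as $m\to\infty$. Hence $D$ is compact. Moreover, $\chi_t=\phi_t$ for leaves and $\chi_t=a_{t,0}$ for inner nodes. This gives (D1), and (D2) holds with $\kappa_t=1$.

The functions $a_{t,m}$ are simple, and so is $\phi_t$ when $t$ is a leaf. For inner $t$, the function $\phi_t$ is not convergent and vanishes on $L$. By (T2), the function $b_{t,m}$ is not convergent and agrees with $a_{t,m}$ on $L$. This proves (D3) and the last statement.
\end{proof}

Let $X\subseteq W\subseteq X^{**}$ be the spaces that Section \ref{sec:machine} associates with $D$. The functionals $\phi_t\in W^*$ are biorthogonal to the vectors $e_t$, and they detect the intrinsic class.

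\begin{lemma}\label{lem:lower}
If $w\in X^{**}_\beta$ and $\rho(t)>\beta$, then $\pair w{\phi_t}=0$.
\end{lemma}

\begin{proof}
We argue by induction on $\beta$. For $\beta=0$, the node $t$ is inner, so $\phi_t$ vanishes on $X$.

Let $\beta\geqslant1$, so that $\rho(t)\geqslant2$, and write $w$ as the weak$^*$ limit of vectors $w_i\in\bigcup_{\gamma<\beta}X^{**}_\gamma\subseteq W$. By (T1), there is an $m_0$ such that $\rho(t\con n)\geqslant\beta$ for all $n>m_0$. By the inductive hypothesis, every $w_i$ is annihilated by $\phi_t$ and by the $\phi_{t\con n}$ with $n>m_0$. The functionals
$$
c_m=a_{t,m}-b_{t,m}=\phi_t+\sum_{n>m}\phi_{t\con n}
$$
have norm at most $2$ and converge to $\phi_t$ pointwise on $T$, hence pointwise on $W$. For each $i$, the value $\pair{w_i}{c_m}$ does not depend on $m\geqslant m_0$, and so it equals $\pair{w_i}{\phi_t}=0$. Thus, with $v_i=w_i-w$,
\begin{equation}\label{eq:defect}
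\pair w{c_m}=\pair{v_i}{b_{t,m}}-\pair{v_i}{a_{t,m}}\qquad\text{for all $i$ and all }m\geqslant m_0.
\end{equation}

The sequence $(v_i)$ is weak$^*$ null and $a_{t,m}\in V$. We may therefore choose $i_1<i_2<\ldots$ so that $|\pair{v_{i_m}}{a_{t,m}}|<1/m$. Choose also finite intervals $I_m$ with $\norm{v_{i_m}-I_mv_{i_m}}<1/m$.

Now $o_s(b_{t,m})=0$ unless $s=t\con n$ for some $n>m$. So, for every $M$, we have $I_mb_{t,m}\in K_M$ for all large $m$. By Lemma \ref{lem:hump},
$$
\pair{v_{i_m}}{b_{t,m}}=\pair{v_{i_m}}{I_mb_{t,m}}+o(1)\to0.
$$
Taking $i=i_m$ in \eqref{eq:defect} and letting $m\to\infty$, we obtain $\pair w{\phi_t}=0$.
\end{proof}

To compute Baire classes, we use two classical results. A real function on a metrisable space has Baire class at most $\xi\geqslant1$ if and only if it is ${\bf\Sigma}^0_{\xi+1}$-measurable \cite[Theorem 24.3]{Kechris}. Also, if $\pi$ is a continuous surjection between compact metrisable spaces and $\pi^{-1}(A)$ is ${\bf\Sigma}^0_\xi$, then so is $A$. The latter theorem is due to Saint Raymond \cite{SR}; see also \cite[Exercise 24.20]{Kechris}.

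\begin{lemma}\label{lem:baire}
Every $w\in W$ has Baire class at most $2$.
\end{lemma}

\begin{proof}
The second Baire class is closed under linear combinations and uniform limits, so it suffices to treat $w=e_t$. We begin with the function $F(f)=f(t)$ on $\Omega$.

Let $\Omega_N$ be the set of $f\in\Omega$ whose increments vanish outside $[1,N]$. The topology of pointwise convergence on $L$ is a Hausdorff vector topology on the space of convergent functions, and $\Omega_N$ is the intersection of $\Omega$ with a finite-dimensional subspace. Hence $\Omega_N$ is closed and $F|_{\Omega_N}$ is continuous.

Consider the $G_\delta$ set $G=\Omega\setminus\bigcup_N\Omega_N$. Suppose that $f\in G$ and that $g^\nu\in K$ converges to $f$ in $\Omega$. By Lemma \ref{lem:seed}, the limit in alternative (b) of Lemma \ref{lem:compact} is always simple, whereas $f$ is not. So every subsequence of $(g^\nu)$ has a further subsequence satisfying (a). Its limit is convergent and agrees with $f$ on $L$, and thus equals $f$. It follows that $g^\nu(t)\to f(t)$. In other words, at each point of $G$, the function $F$ is the limit of its values along the dense set $K$. This implies that $F|_G$ is continuous.

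The preimage under $F$ of an open set is therefore the union of a $G_\delta$ set and an $F_\sigma$ set, and so $F$ has Baire class at most $2$. As $F$ is bounded, truncation shows that it is a double limit of uniformly bounded continuous functions. By dominated convergence,
$$
\mu\mapsto\int_\Omega F\,d\mu
$$
has Baire class at most $2$ on the weak$^*$ compact unit ball of $C(\Omega)^*$. By \eqref{eq:bary}, this function is the composition of $e_t$ with the restriction map $B_{C(\Omega)^*}\to B_{X^*}$, which is a continuous surjection. Saint Raymond's theorem now shows that $e_t$ is ${\bf\Sigma}^0_3$-measurable on $B_{X^*}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
By Proposition \ref{prop:closure}, we have $X^{**}_\alpha=X^{**}_{\om_1}=W$. Since $\pair{e_\tom}{\phi_\tom}=1$ and $\rho(\tom)=\alpha$, Lemma \ref{lem:lower} shows that $e_\tom\notin X^{**}_\beta$ for every $\beta<\alpha$. This proves (1). Statement (2) follows from Lemma \ref{lem:basis}, and (3) is Lemma \ref{lem:baire}.
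\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pairs}]
Choose a set $A\subseteq2^\N$ that is ${\bf\Sigma}^0_\beta$ but not ${\bf\Pi}^0_\beta$. Its indicator function has Baire class exactly $\beta$ and defines, by integration, an element $z\in C(2^\N)^{**}_\beta$. Theorem \ref{thm:factor} yields a separable space $Y$ of order at most $\beta$, an operator $S\colon Y\to C(2^\N)$ of norm at most $1$ and $y\in Y^{**}_\beta$ with $S^{**}y=z$. The map $k\mapsto S^*\delta_k$ is continuous from $2^\N$ to $B_{Y^*}$, and its composition with $y$ is $\mathbf 1_A$. So $y$ has Baire class exactly $\beta$.

Let $X$ be the space of order $\alpha$ constructed above. The intrinsic classes of $X\oplus_1Y$ are the sums $X^{**}_\gamma\oplus Y^{**}_\gamma$, and its dual ball is $B_{X^*}\times B_{Y^*}$. Hence $X\oplus_1Y$ has order $\alpha$, and $(e_\tom,y)$ lies in its $\alpha$th intrinsic class but in no earlier one. Since $e_\tom$ has Baire class at most $2\leqslant\beta$, the Baire class of $(e_\tom,y)$ is exactly $\beta$.
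\end{proof}

\end{document}
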